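# The price of hard constraints in weakly coupled Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Markov decision processes that share budgets which must hold in every slot. We ask how much average reward per process is lost, compared with enforcing the budgets only on time average.

For fully heterogeneous processes, the best known bound is $O(N^{-1/2})$. We show that after a small random perturbation of any uniformly mixing instance, an efficient policy loses only $\mathrm{polylog}(N)/N$ in expectation. No non-degeneracy, stability or attractor assumption is needed.

For identical processes, under a reachability condition and uniqueness of the relaxed optimum, we determine the order of the loss whenever it exceeds $1/N$. It is $\Theta(N^{-\alpha})$ for an explicit algebraic invariant $\alpha$. The exponents below 1 that occur are exactly $1/2$ and the rationals in $(1/2,1)$ with odd denominator.

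## 1. Problem and results

### 1.1 The model

There are $N$ *arms*, each with $S$ states and $A\ge2$ actions. Arm $i$ has a known transition kernel $P_i$, rewards $r_i(s,a)$ and cost vectors $c_i(s,a)\in\mathbb R^K$. Action 0, called *idle*, costs nothing. Given their states and actions, the arms move independently. A policy is *feasible* if in every slot the total cost is at most $B=Nb$, where $b>0$.

Let $\mathcal Y_i$ be the polytope of stationary state–action distributions of arm $i$. Write $r\cdot y=\sum_{i,s,a}r_i(s,a)y_i(s,a)$, and define $c\cdot y$ in the same way. Enforcing the budgets only on time average gives Whittle's relaxation [2]:
$$V(B)=\max\{r\cdot y:\ y_i\in\mathcal Y_i,\ c\cdot y\le B\}.$$

The *gap* of a feasible policy is
$$\frac1N\Big(V(B)-\liminf_{T\to\infty}\frac1T\sum_{t<T}\mathbb E[\text{total reward in slot }t]\Big),$$
maximized over initial states. It bounds the per-arm distance from the true optimum, which is PSPACE-hard to compute [3]. Let $\mathrm{gap}^*_N$ be the smallest gap of any feasible policy.

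Wei and Neely [1] approach the time-average optimum for coupled renewal systems, including ergodic MDPs, by letting virtual queues absorb the fluctuations in resource use. The gap is the price of doing without those queues.

### 1.2 Best previous results

**Heterogeneous arms.** Zhang, Hong and Wang [4] achieve gap $O(N^{-1/2})$, assuming that the single-arm policies given by the relaxation mix uniformly; see also [5]. I know of no faster average-reward rate for fully heterogeneous arms. Faster finite-horizon rates do not carry over to average reward, as discussed in [6].

**Identical arms.**

- Hong, Zhang, Xie, Chen and Wang [6] achieve $O(1/N)$ under three assumptions: an aperiodic unichain condition, non-degeneracy and local stability.
- For restless bandits (two actions, unit costs), exponentially small gaps are known under conditions of this kind [7, 8]. A class of unstable bandits has gap $\Omega(N^{-1/2})$ [8].
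- Under a much weaker reachability condition, Goldsztajn and Avrachenkov [9] prove that the gap tends to zero, without a rate. Yan [10] has a similar result for restless bandits.

### 1.3 Heterogeneous arms

We use a quantitative version of the ergodicity assumption in [1].

**(Mix)** For every arm and every deterministic stationary policy, any two rows of the $\tau$-step transition matrix are within total variation distance $1/2$.

The first theorem is a smoothed analysis in the sense of Spielman and Teng [11].

**Theorem 1.** Take any instance satisfying (Mix), with all reward and cost entries in $[-1,1]$ and with $b\in[b_0,1]^K$. Let $0<\sigma\le1$. Independently add $N(0,\sigma^2)$ noise to each reward and cost entry of each non-idle action, and $\mathrm{Unif}[0,\sigma]$ noise to each $b_k$. Put
$$Q=\frac{SAK\tau\log(3N)}{\sigma b_0}.$$
There is a feasible policy for the perturbed instance with
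$$\mathbb E[\mathrm{gap}]\le Q^{C}/N,$$
where $C$ is an absolute constant and the expectation is over the perturbation.

The policy uses only the perturbed instance and $\tau,\sigma,b_0$. It solves polynomially many linear programs of polynomial size at the start, and at most one in each slot.

Thus the total loss of all $N$ arms together is polylogarithmic in $N$.

### 1.4 Identical arms

Now fix one arm $(P,r,c)$ and the vector $b$, and let $N$ grow. Write $z=(y,w)$, where $y$ is indexed by state–action pairs and $w\in\mathbb R^K$ is the slack. Define
$$(Mz)(s)=\sum_a y(s,a),\qquad (Pz)(s')=\sum_{s,a}y(s,a)P(s'|s,a).$$
The relaxation maximizes $r\cdot y$ subject to $z\ge0$, $Mz=Pz$, $\sum y=1$ and $c\cdot y+w=b$. Fix an optimal solution $z^*$. Let $J$ be its support and $\mathcal S^*$ the support of $Mz^*$.

**(Reach)** For some $T_0$, every state of $\mathcal S^*$ can be reached from every state in exactly $T_0$ steps with positive probability.

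This holds whenever some stationary policy is aperiodic and unichain with $\mathcal S^*$ in its recurrent class, which is the condition used in [9].

Define two vector spaces:

- The *free directions* $U$ are the vectors $(y,w)$ supported on $J$ with $\sum y=0$ and $c\cdot y+w=0$.
- The *noise space* $\mathcal N$ is spanned by the vectors $e_{s'}-P(\cdot|s,a)$ with $(s,a)\in J$ and $P(s'|s,a)>0$.

Put the polynomial matrix $D(\zeta)=(M-\zeta P)|_U$ in Smith normal form [14]:
$$L(\zeta)D(\zeta)=\mathrm{diag}(d_i(\zeta))\,R(\zeta).$$
Here $L$ and $R$ are real polynomial matrices with polynomial inverses. The diagonal matrix may be rectangular, and $d_i=0$ for rows beyond the rank. Let $\ell_i(\zeta)$ be row $i$ of $L(\zeta)$, restricted to $\mathcal N$.

An *obstruction* is a pair $(i,\zeta_0)$ with $|\zeta_0|\le1$ such that
$$k:=\operatorname{ord}_{\zeta_0}\ell_i\ <\ n:=\operatorname{ord}_{\zeta_0}d_i ,$$
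where the zero polynomial has order $\infty$. If some obstruction has $|\zeta_0|<1$, set $\alpha=1/2$. Otherwise set
$$\alpha=\min\Big\{1,\ \min_{\text{obstructions}}\frac{n}{2(n-k)-1}\Big\}.$$
In all cases $1/2\le\alpha\le1$.

**Theorem 2.** Assume (Reach).

**(a)** An explicit policy has gap $O(N^{-\alpha})$.

**(b)** If the relaxation has a unique optimum and $\alpha<1$, then $\mathrm{gap}^*_N=\Theta(N^{-\alpha})$. In place of uniqueness, it suffices that $z^*$ has maximal support and that all optimal solutions have the same noise space. The noise condition is automatic when all transition probabilities are positive.

**(c)** Among instances with a unique optimum, the values $\alpha<1$ that occur are exactly $1/2$ and the rationals in $(1/2,1)$ with odd denominator.

For example, in this class the orders $N^{-2/3}$ and $N^{-4/5}$ occur, and $N^{-3/4}$ does not. Part (a) gives the rate $O(N^{-1/2})$ under (Reach) alone. It also contains the $O(1/N)$ bound of [6]: those assumptions give, for each $x\in\mathcal N$, a solution of $D(\zeta)u=x$ without poles in the closed unit disc, so there is no obstruction.

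**Scope.** Theorem 1 perturbs costs, so it does not cover bandits whose costs must remain exactly 0 and 1. Its mixing assumption concerns all deterministic policies and is stronger than that of [4]. The lower bounds in Theorem 2 are relative to the relaxation, and the theorem does not distinguish rates below $1/N$.

Below, $|\cdot|$ is the $\ell_1$ norm. Other notation is local to each section.

## 2. Proof of Theorem 1

The total cost fluctuates by about $\sqrt N$. The budget perturbation ensures that about $\sqrt N$ arms have an alternative action losing only about $N^{-1/2}$. The reward and cost perturbations let us combine these alternatives to cancel the present fluctuation, with little effect on future costs. Repairing a solution with many nearly indifferent variables is an idea from the analysis of random knapsack problems [12].

**Conventions.** Set
$$n=Q^{C_0}\sqrt N,\qquad \rho=Q^{C_1}n,\qquad H=\tau\lceil\log_2N\rceil+1,$$
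where $C_0$ and $C_1$ are large absolute constants.

We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le Q^{C}Y$ for an absolute $C$ *that does not depend on $C_0$ or $C_1$*. "With high probability" (w.h.p.) means with failure probability at most $\exp(-Q^{C'})$, for a sufficiently large absolute $C'$. This permits union bounds over $(NQ)^{O(K)}$ events.

We may assume $\rho\le Nb_0/(2S)$. Otherwise $N$ is bounded by a fixed power of $Q$, and always idling proves the theorem.

W.h.p. all perturbed entries are $\tilde O(1)$, and we work on this event. Every gap is at most $2\max|r_i(s,a)|$. By Cauchy–Schwarz, exceptional instances therefore contribute $\tilde O(1/N)$ to the expected gap. The policy idles if the construction below is undefined.

Under (Mix), every deterministic policy $\pi$ has a unique stationary state distribution $\mu^\pi$ and state–action distribution $y^\pi$. After $H-1$ steps, its state is within total variation distance $1/N$ of $\mu^\pi$. We use two standard facts about unichain MDPs [13, Chapter 8]: $\mathcal Y_i$ is the convex hull of the $y_i^\pi$, and the average-reward optimality equation has a solution.

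### 2.1 Prices and curvature

Let $g_i(\lambda)=\max_{y_i\in\mathcal Y_i}(r_i-\lambda\cdot c_i)\cdot y_i$. By duality,
$$V(B')=\min_{\lambda\ge0}\Big[\lambda\cdot B'+\sum_ig_i(\lambda)\Big].$$
Idling gives $g_i(\lambda)\ge-\max|r_i|$. Hence, if all $B'_k\ge Nb_0/2$, every minimizer is $\tilde O(1)$. On that region $V$ is concave, nondecreasing and $\tilde O(1)$-Lipschitz.

Let $\lambda^*$ be a minimizer at $B$. Round it up to $\lambda\in N^{-1}\mathbb Z^K$, and put $\Lambda=\lambda\cdot B+\sum_ig_i(\lambda)$. Then $0\le\Lambda-V(B)\lesssim1$.

The optimality equation for the reward $r_i-\lambda\cdot c_i$ gives a bias function $h_i$, a deterministic policy $\pi_i$, and *reduced costs*
$$\gamma_i(s,a)=g_i(\lambda)+h_i(s)-\sum_{s'}P_i(s'|s,a)h_i(s')-r_i(s,a)+\lambda\cdot c_i(s,a).$$
They satisfy $\gamma_i\ge0$ and $\gamma_i(s,\pi_i(s))=0$, and $\gamma_i\lesssim1$ by (Mix). For all $y\in\prod_i\mathcal Y_i$,
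$$\Lambda-r\cdot y=\gamma\cdot y+\lambda\cdot(B-c\cdot y).\tag{1}$$

Define
$$\kappa=\sum_{k=1}^K\big[2V(B)-V(B+\rho e_k)-V(B-\rho e_k)\big]\ge0 .$$
If $f$ is nondecreasing and $L_0$-Lipschitz, the integral of $2f(x)-f(x+\rho)-f(x-\rho)$ over any interval telescopes and is at most $L_0\rho^2$. Each $B_k$ is uniform on an interval of length $\sigma N$. Averaging over the budgets therefore gives
$$\mathbb E_b\,\kappa\lesssim\rho^2/N=Q^{2C_0+2C_1}.\tag{2}$$
It now suffices to achieve total loss $\tilde O(1+\kappa)$.

For $|\Delta|\le\rho$, let $y^\Delta$ be optimal at budget $B-\Delta$, with slack $w^\Delta=B-\Delta-c\cdot y^\Delta\ge0$.

The function $\Delta\mapsto V(B)-\lambda^*\cdot\Delta-V(B-\Delta)$ is convex and nonnegative. Its values at the points $\pm\rho e_k$ sum to $\kappa$, so it is at most $\kappa$ on the ball $|\Delta|\le\rho$. With (1), this gives
$$\gamma\cdot y^\Delta+\lambda\cdot w^\Delta\lesssim1+\kappa,\qquad \gamma\cdot y^0+\lambda\cdot w^0\lesssim1.\tag{3}$$

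Until the last paragraph of the proof, assume that some budget is nearly tight: $w^0_k<n$ for some $k$.

### 2.2 Many arms have a cheap alternative

For two deterministic policies of one arm,
$$|y^\pi-y^{\pi'}|\le6\tau\,\mu^\pi\{s:\pi(s)\ne\pi'(s)\}.\tag{4}$$
Indeed, let $\epsilon$ be the probability on the right. The identity
$$\mu^\pi-\mu^{\pi'}=\sum_{j\ge0}\mu^\pi(P^\pi-P^{\pi'})(P^{\pi'})^j$$
and (Mix) give $|\mu^\pi-\mu^{\pi'}|\le4\tau\epsilon$. Changing the actions adds at most $2\epsilon$.

Write $\mu_i=\mu^{\pi_i}$. Suppose that $\delta>0$ and a set $E$ of states satisfy $\gamma_i(s,a)\ge\delta$ whenever $s\notin E$ and $a\ne\pi_i(s)$. Then
$$|y_i-y_i^{\pi_i}|\le6\tau\big(\mu_i(E)+\gamma_i\cdot y_i/\delta\big)\qquad\text{for all }y_i\in\mathcal Y_i.\tag{5}$$
By convexity, it suffices to check $y_i=y_i^{\pi'}$. Let $\pi''$ agree with $\pi'$ on $E$ and with $\pi_i$ elsewhere. Then apply (4) to the pairs $(\pi_i,\pi'')$ and $(\pi',\pi'')$.

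Call a state $s$ of arm $i$ *$\delta$-cheap* if $\gamma_i(s,a)\le\delta$ for some $a\ne\pi_i(s)$. From now on, let $\delta$ be the least number $\ge1/n$ such that
$$\sum_i\max\{\mu_i(s):s\text{ is $\delta$-cheap for }i\}\ge n,$$
where an empty maximum is 0. Such a number exists because $n\le N/S$. Choose a set $F$ of arms, with maximizing states $s_i$, such that
$$n\le\sum_{i\in F}\mu_i(s_i)\le n+1.$$
All choices, including that of $\pi_i$, use fixed tie-breaking rules.

**Lemma 3.** $n\delta\lesssim1+\kappa$.

*Proof.* This is clear if $\delta=1/n$. Otherwise let $E_i$ be the set of states of arm $i$ that are $\delta'$-cheap for some $\delta'<\delta$. Minimality of $\delta$ gives $\sum_i\mu_i(E_i)\le Sn$.

For the nearly tight budget $k$, the $k$-th costs of $y^0$ and $y^{\rho e_k}$ differ by at least $\rho-n$. Apply (5) to both solutions and use (3):
$$\rho-n\lesssim n+(1+\kappa)/\delta.$$
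For large $C_1$, the first term on the right is absorbed on the left, and the claim follows. ∎

Each $i\in F$ has two actions at $s_i$ with reduced cost at most $\delta$, one of which is $\pi_i(s_i)$. Name them $a_i^+$ and $a_i^-$ so that $a_i^+$ is not idle.

Let $\tilde\pi_i$ play $a_i^-$ at $s_i$ and follow $\pi_i$ elsewhere. Write $\tilde P_i,\tilde c_i,\tilde y_i$ for its kernel, cost function and stationary state–action distribution. Let $m_i$ be its stationary probability of $s_i$. Applying (4) in both directions shows that $m=\sum_{i\in F}m_i$ satisfies $n\lesssim m\lesssim n$.

A single *switch* from $a_i^-$ to $a_i^+$ changes the expected cost $j$ slots later by
$$T_i(0)=c_i(s_i,a_i^+)-c_i(s_i,a_i^-),$$
$$T_i(j)=\big(P_i(\cdot|s_i,a_i^+)-P_i(\cdot|s_i,a_i^-)\big)\tilde P_i^{\,j-1}\tilde c_i\qquad(j\ge1).$$

### 2.3 Separating present costs from future costs

**Lemma 4.** Let $\Sigma=\sigma^2(I+\lambda\lambda^\top)^{-1}$. W.h.p. over the instance, there are vectors $\varepsilon_i=\tilde O(1)$ in $\mathbb R^K$, for $i\in F$, such that
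$$\sum_{i\in F}m_iT_i(j)\varepsilon_i^\top=\mathbf 1_{\{j=0\}}\,m\Sigma+\tilde O(\sqrt N)\qquad(0\le j\le H).\tag{6}$$

*Proof.* Fix an arbitrary nonnegative grid point $\lambda=\tilde O(1)$, and construct $F,s_i,a_i^\pm,\tilde\pi_i,m_i$ from it. These objects depend only on the kernels and on the numbers $r_i(s,a)-\lambda\cdot c_i(s,a)$.

Condition on those numbers. The non-idle cost vectors are then independent Gaussians with covariance $\Sigma$. Condition also on every cost vector except the $c_i(s_i,a_i^+)$ with $i\in F$. Let $\varepsilon_i$ be $c_i(s_i,a_i^+)$ minus its conditional mean. The $\varepsilon_i$ are independent $N(0,\Sigma)$ vectors.

The policy $\tilde\pi_i$ never uses $(s_i,a_i^+)$. So the conditioning determines $T_i(0)-\varepsilon_i$ and all $T_i(j)$ with $j\ge1$. These vectors are $\tilde O(1)$ w.h.p.

Gaussian tail bounds show that the terms of (6) linear in the $\varepsilon_i$ sum to $\tilde O(\sqrt N)$ w.h.p. Bernstein's inequality gives $\sum m_i\varepsilon_i\varepsilon_i^\top=m\Sigma+\tilde O(\sqrt N)$ w.h.p.

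A union bound over the $(NQ)^{O(K)}$ grid points covers the actual, instance-dependent $\lambda$. ∎

Fix an instance satisfying Lemma 4. The $\varepsilon_i$ are used only in the analysis.

### 2.4 The policy

The switches use some resources on average. We compensate by shifting the budget by
$$\Delta=\sum_{i\in F}\Big[c_i\cdot(\tilde y_i-y_i^0)+\frac{m_i}{2H}\sum_{j=0}^HT_i(j)\Big].$$
By (4), $\sum_F|\tilde y_i-y_i^{\pi_i}|\lesssim n$. Apply (5) with $E$ the set of $\delta$-cheap states. Together with (3) and $\delta\ge1/n$, this gives $\sum_F|y_i^0-y_i^{\pi_i}|\lesssim n$. Thus $\Delta=\tilde O(n)$, and $|\Delta|\le\rho$ for large $C_1$. Put
$$\bar C=B-\tfrac12(w^0+w^\Delta)\le B.$$

The policy runs in episodes of $N^2$ slots, numbered from 0. At the start of an episode, each arm independently draws three independent variables:

- a start time $\theta_i$, uniform on $\{0,\dots,N-1\}$;
- a phase, uniform modulo $H$;
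- a fair coin.

It then chooses a deterministic *base policy* as follows.

- On tails, it samples from a decomposition of $y_i^\Delta$ into deterministic policies.
- On heads with $i\notin F$, it samples from such a decomposition of $y_i^0$.
- On heads with $i\in F$, it uses $\tilde\pi_i$ and is called a *regulator*.

An arm idles before $\theta_i$. From then on it follows its base policy, unless it is switched.

A regulator is *eligible* in slot $t$ if $t\ge\theta_i+H$ and $t$ equals its phase modulo $H$. Let $\mathcal A_t$ be the set of eligible regulators currently in their state $s_i$. Let $C_t^0$ be the total cost in slot $t$ if nobody is switched in that slot. Put
$$p_t=\Pr(\theta_i\le t),\qquad \eta=K(H+1)\max_{i\in F,\,0\le j\le H}\|T_i(j)\|_\infty\lesssim1.$$

In slot $t$, find a vertex of the polytope of all $x\in[0,1]^{\mathcal A_t}$ satisfying
$$\Big\|\sum_{i\in\mathcal A_t}(x_i-\tfrac12)T_i(j)\Big\|_\infty\le\sqrt N\qquad(1\le j\le H),\tag{7}$$
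$$C_t^0+\sum_{i\in\mathcal A_t}x_iT_i(0)=p_t\bar C-\eta\mathbf 1.\tag{8}$$
When $t<N/2$, use instead the *start-up program*, in which (8) is replaced by (7) for $j=0$.

Switch exactly the arms with $x_i=1$. A vertex has at most $K(H+1)$ fractional coordinates. This rounding therefore changes each sum in (7) and (8) by at most $\eta$ per coordinate.

If the polytope is empty, or the resulting actions would exceed a budget, *abort*: all arms idle in this slot and for the rest of the episode. The policy is thus always feasible.

### 2.5 Aborts are rare

Consider an auxiliary process that never aborts. It ignores budget violations, and it uses the start-up program whenever (7)–(8) is infeasible. That program is always feasible, because $x_i\equiv1/2$ satisfies it. The real and auxiliary processes agree until the first abort. We prove two estimates for the auxiliary process in a fixed slot $t$.

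**First estimate.** For any $f_i=\tilde O(1)$ determined by the instance, w.h.p.
$$\sum_{i\in\mathcal A_t}f_i=\frac{p_t}{2H}\sum_{i\in F}m_if_i+\tilde O(\sqrt N).\tag{9}$$

The eligible regulators have followed their base policies for the last $H-1$ slots. Given the initial draws and the history before those slots, their current states are independent. Regulator $i$ is at $s_i$ with probability within $1/N$ of $m_i$.

Moreover, over the initial draws, the arms of $F$ are eligible independently, each with probability $p_{t-H}/(2H)$. Since $|p_t-p_{t-H}|\le H/N$, two applications of Hoeffding's inequality give (9).

**Second estimate.** W.h.p.
$$C_t^0+\frac12\sum_{i\in\mathcal A_t}T_i(0)=p_t\bar C+\tilde O(\sqrt N).\tag{10}$$

Let $\hat P_i$ and $\hat c_i$ be the kernel and cost function of arm $i$'s base policy, and let $s_{i,u}$ be its state in slot $u$. Define
$$\Phi_u=\sum_{i:\theta_i\le t-H}(\hat P_i^{\,t-u}\hat c_i)(s_{i,u})\qquad(t-H\le u\le t).$$
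W.h.p. only $\tilde O(\sqrt N)$ arms start during $(t-H,t]$, so $\Phi_t=C_t^0+\tilde O(\sqrt N)$.

By mixing, and by Hoeffding's inequality over the initial draws, $\Phi_{t-H}=p_tC_{\rm base}+\tilde O(\sqrt N)$ w.h.p. Here
$$C_{\rm base}=\tfrac12\Big(c\cdot y^\Delta+c\cdot y^0+\sum_{i\in F}c_i\cdot(\tilde y_i-y_i^0)\Big)
=\bar C-\frac1{4H}\sum_{j=0}^H\sum_{i\in F}m_iT_i(j),$$
and the second equality follows from the definition of $\Delta$.

Given the history and the actions in slot $u$, the mean of $\Phi_{u+1}-\Phi_u$ is the sum of $T_i(t-u)$ over the arms switched in that slot. By (7), this is
$$\tfrac12\sum_{i\in\mathcal A_u}T_i(t-u)+\tilde O(\sqrt N).$$
After subtracting these means, what remains is a martingale with at most $NH$ increments of size $\tilde O(1)$, one for each arm transition. It is $\tilde O(\sqrt N)$ w.h.p. by Azuma's inequality.

The left side of (10) is therefore
$$p_tC_{\rm base}+\frac12\sum_{j=0}^H\sum_{i\in\mathcal A_{t-j}}T_i(j)+\tilde O(\sqrt N).$$
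Applying (9) to each inner sum proves (10).

**Slots $t<N/2$.** By (10) and the start-up program, the cost is $p_t\bar C+\tilde O(\sqrt N)$. Since $(1-p_t)B_k\ge Nb_0/4\ge n/2$, this is at most $B$ for large $C_0$.

**Slots $t\ge N/2$.** By (6) and (9), the matrices $G_j=\sum_{i\in\mathcal A_t}T_i(j)\varepsilon_i^\top$ satisfy
$$G_0=\frac{p_tm}{2H}\Sigma+\tilde O(\sqrt N),\qquad G_j=\tilde O(\sqrt N)\quad(1\le j\le H).$$
We have $p_t\ge1/2$, $\Sigma^{-1}=\tilde O(1)$ and $n\lesssim m$. So for large $C_0$, the matrix $G_0$ is invertible and $G_0^{-1}=\tilde O(1/n)$.

By (10), equation (8) then has a solution of the form
$$x_i=\tfrac12+\varepsilon_i^\top v,\qquad v=\tilde O(\sqrt N/n)=\tilde O(Q^{-C_0}).$$
For large $C_0$, this solution lies in $[0,1]^{\mathcal A_t}$ and has $\|G_jv\|_\infty\le\sqrt N$ for $j\ge1$, which is (7). Hence the polytope is nonempty. After rounding, the total cost $C_t$ satisfies
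$$p_t\bar C-2\eta\mathbf 1\le C_t\le p_t\bar C\le B.\tag{11}$$

A union bound over the slots shows that an episode aborts with probability at most $1/N$, whatever its initial state.

### 2.6 The loss

Every limit point of the expected state–action frequencies lies in $\prod_i\mathcal Y_i$. By (1), $N\cdot\mathrm{gap}$ is at most the upper long-run average of
$$\mathbb E\Big[\sum_i\gamma_i(s_{i,t},a_{i,t})+\lambda\cdot(B-C_t)\Big].$$
The expression in brackets is always $\tilde O(N)$. So aborted episodes and the first $N+2H$ slots of each episode together contribute $\tilde O(1)$. In the remaining slots we may use the auxiliary process. There are three contributions.

- **Unused budget.** By (11) and (3), this contributes $\tilde O(1+\kappa)$.
- **Non-regulators.** By mixing, these contribute at most $\frac12(\gamma\cdot y^0+\gamma\cdot y^\Delta)+\tilde O(1)=\tilde O(1+\kappa)$.
- **Regulators.** A regulator has reduced cost at most $\delta$ at $s_i$, and zero elsewhere. It was eligible once in the preceding $H$ slots, and was then at $s_i$ with probability at most $m_i+1/N$. Outside that event it followed its base policy throughout those slots. So it is now at $s_i$ with probability at most $2m_i+2/N$. The total contribution is $\tilde O(n\delta)$, which is $\tilde O(1+\kappa)$ by Lemma 3.

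Thus $N\cdot\mathrm{gap}\lesssim1+\kappa$.

It remains to treat the case in which $w^0_k\ge n$ for all $k$. Use the same policy with $F=\emptyset$, $\Delta=0$ and no linear program in each slot. Estimate (10) gives $C_t=p_t(B-w^0)+\tilde O(\sqrt N)\le B$ w.h.p., and its proof gives $\mathbb EC_t=B-w^0+\tilde O(1)$ for $t\ge N+H$. By (3), the total loss is $\tilde O(1)$.

Taking expectations over the instance and using (2) proves Theorem 1. ∎

## 3. Proof of Theorem 2

In this section, the constants $C,c_*>0$ depend only on the instance and may change from line to line. For a random sequence $x$, write
$$\langle x\rangle=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E|x_t|.$$
Power series act on sequences, with $\zeta$ as the delay operator: $(\zeta x)_t=x_{t-1}$.

Let $Z_t$ list the state–action counts and the unused budgets in slot $t$, and put $X_t=MZ_t$. An optimal dual solution gives reduced costs $\gamma\ge0$ that vanish on $J$. On the slack coordinates, these are the prices. As in (1), the total loss is the upper long-run average of $\mathbb E[\gamma\cdot Z_t]$. If $z^*$ has maximal support, strict complementarity lets us take $\gamma>0$ outside $J$.

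The counts evolve by
$$X_{t+1}=PZ_t+\xi_{t+1}+\xi'_{t+1}.\tag{12}$$
Here $\xi_{t+1}\in\mathcal N$ is the centered transition noise of the arms using pairs in $J$, and $\xi'_{t+1}$ is that of the other arms.

Let $a_t$ be deterministic complex linear functionals on $\mathcal N$. Under any policy, Azuma's inequality applied arm by arm shows that
$$\sum_ta_t\xi_t\ \text{ is sub-Gaussian with variance proxy }\ CN\sum_t|a_t|^2.\tag{13}$$

### 3.1 Tracking a plan

The next lemma adapts the "align and steer" construction of [9, 10] to a randomly moving target, and gives it a rate.

**Lemma 5.** Suppose a causal rule maps $\xi_1,\dots,\xi_t$ to $u_t\in U$, with $\|u_t\|_\infty\le\frac N2\min_Jz^*$ always. Put $e=D(\zeta)u-\xi$. If $\langle e\rangle\le G$ under every policy, then some feasible policy has gap at most $C(1+G)/N$.

*Proof.* Let $\pi_0$ be the single-arm policy that picks a uniformly random action with a small fixed probability and otherwise idles. Choose that probability so that the expected cost in every state is at most $b$. Let $z^s$ be the resulting action-and-slack vector in state $s$, and let $P_0$ be the transition operator of $\pi_0$ on measures. By (Reach),
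$$(P_0^{T_0}x)(s)\ge c_*|x|\qquad\text{for all }x\ge0\text{ and }s\in\mathcal S^*.$$

Put $\bar z_t=z^*+u_t/N\ge z^*/2$ and $\bar x_t=M\bar z_t$. Define
$$\beta_t=\min_{s\in\mathcal S^*}\frac{X_t(s)}{\bar x_t(s)}\in[0,N],\qquad \Gamma_t=X_t-\beta_t\bar x_t\ge0.$$
Then $|\Gamma_t|=N-\beta_t$, and $\Gamma_t$ vanishes at some state of $\mathcal S^*$.

The vector $\beta_t\bar z_t+\sum_s\Gamma_t(s)z^s$ is a feasible fractional action. Multiply its non-idle counts by $(1-C/N)_+$, round them down, and idle the remaining arms. Since $b>0$, for large $C$ this gives a feasible $Z_t$ within $O(1)$ of the fractional action. Its mass outside $J$ is at most $C(1+|\Gamma_t|)$. So it suffices to show $\langle\Gamma\rangle\le C(1+G)$.

By (12),
$$X_{t+1}=\beta_t\bar x_{t+1}+P_0\Gamma_t+\eta_{t+1},$$
where
$$\eta_{t+1}=\frac{|\Gamma_t|}N\xi_{t+1}+\xi'_{t+1}-\frac{\beta_t}Ne_{t+1}+O(1).$$
Given the history, the first two terms have second moments at most $C(1+|\Gamma_t|)$. Hence
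$$\langle\eta\rangle\le C\big(1+G+\langle\Gamma\rangle^{1/2}\big).$$

Let $\nu_t=\beta_t-\beta_{t-1}$. The formula for $X_{t+1}$ gives $\nu_t\ge-C|\eta_t|$. Since $\beta_t$ is bounded, its positive and negative increments have the same long-run average. Thus $\langle\nu\rangle\le C\langle\eta\rangle$.

Finally,
$$\Gamma_{t+1}=P_0\Gamma_t+\eta_{t+1}-\nu_{t+1}\bar x_{t+1}.$$
Iterate this $T_0$ times, and evaluate at a state of $\mathcal S^*$ where $\Gamma_{t+T_0}$ vanishes:
$$c_*|\Gamma_t|\le\sum_{j=1}^{T_0}\big(|\eta_{t+j}|+|\nu_{t+j}|\big).$$
Averaging gives $\langle\Gamma\rangle\le C(1+G+\langle\Gamma\rangle^{1/2})$, and the claim follows. ∎

The plan $u=0$ has $G=O(\sqrt N)$. This proves (a) when $\alpha=1/2$.

### 3.2 Constructing the plan

In this subsection, sequences vanish for $t\le0$. For a power series $F$, let $\|F\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. It bounds the action of $F$ both in supremum norm and in $\langle\cdot\rangle$.

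**Lemma 6.** Let $q=1-\omega\zeta$ with $|\omega|=1$. Let $1\le j\le n$ and $\epsilon>0$, and let $\eta_t=a\xi_t$ for a fixed functional $a$. There is a causal complex sequence $v$ with $|v_t|\le\epsilon N$ always, such that under every policy
$$\langle q^nv-q^{n-j}\eta\rangle\le C_\epsilon\big(1+N^{1-n/(2j-1)}\big).$$

*Proof.* Multiplying the $t$-th terms by $\omega^{-t}$ reduces the problem to $\omega=1$ and preserves (13).

*Case $j=1$.* Let $v_t$ be the projection of $x=v_{t-1}+\eta_t$ onto the disc of radius $\epsilon N$. Then
$$2\epsilon N|x-v_t|\le|x|^2-|v_t|^2,\qquad \mathbb E|x|^2\le\mathbb E|v_{t-1}|^2+CN.$$
Telescoping gives $\langle qv-\eta\rangle\le C/\epsilon$. Now apply $q^{n-1}$.

*Case $j\ge2$.* Put $h=n-j$ and $\tau=N^{1/(2j-1)}$. For $T\ge1$ define
$$q_T=1-(1-1/T)\zeta=q+\zeta/T,\qquad g_T=\frac{\zeta}{Tq_T},\qquad F_T=(1-g_T^n)^n.$$
Since $1-g_T=q/q_T$, we have
$$\|g_T\|=1,\qquad\|(1-g_T)/q\|=T,\qquad\|qg_T\|\le2/T.$$
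As polynomials in $g_T$, the series $F_T$ is divisible by $(1-g_T)^n$, and $1-F_T$ is divisible by $g_T^n$. Therefore, for $0\le p\le n$,
$$\|F_T/q^p\|\le CT^p,\qquad\|q^p(1-F_T)\|\le CT^{-p}.$$
Set $K_T=q_\tau F_T/q^j$ for $1\le T\le\tau$, and $K_T=0$ for $T<1$. Using $q_\tau=q+\zeta/\tau$, we obtain for all $0<T\le\tau$
$$\|K_T\|\le CT^{j-1},\qquad\|q^nK_T-q^hq_\tau\|\le CT^{-h-1}.\tag{14}$$

Let $s=\eta/q_\tau$. By (13), $s_t$ is sub-Gaussian at scale $\varsigma=\sqrt{N\tau}$, uniformly in $t$. Note that $\varsigma\tau^{j-1}=N$.

Split $s=\sum_{l\ge0}s^{(l)}$ by magnitude. The sequence $s^{(0)}$ keeps the terms with $|s_t|\le\varsigma$. For $l\ge1$, the sequence $s^{(l)}$ keeps those with $2^{l-1}\varsigma<|s_t|\le2^l\varsigma$. We treat larger terms with faster filters:
$$T_l=\epsilon'\tau4^{-l},\qquad v=\sum_lK_{T_l}s^{(l)}.$$
By (14) and $j\ge2$,
$$|v_t|\le C\sum_lT_l^{j-1}2^l\varsigma\le C\epsilon'N,$$
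which is at most $\epsilon N$ for small $\epsilon'$. Since $q^h\eta=q^hq_\tau s$, (14) also gives
$$\langle q^nv-q^h\eta\rangle\le C\sum_lT_l^{-h-1}\,2^l\varsigma\,e^{-c_*4^l}\le C_\epsilon\,\varsigma\tau^{-h-1}=C_\epsilon N\tau^{-n}.\qquad∎$$

**Proof of (a) for $\alpha>1/2$.** There is no obstruction in the open disc. In particular, $\ell_i=0$ whenever $d_i=0$.

For $d_i\ne0$, expand in partial fractions:
$$\frac{\ell_i}{d_i}=f+\sum_\omega\sum_{j=1}^{n-k}\frac{a_{\omega j}}{(1-\omega\zeta)^j}.$$
Here $1/\omega$ runs over the obstructions in row $i$, with their orders $n$ and $k$. The remainder $f$ has no pole in the closed disc, so its coefficients decay geometrically.

Replace $(f\xi)_t$ by zero whenever its modulus exceeds $\epsilon N$. The expected error is at most $\mathbb E|(f\xi)_t|^2/(\epsilon N)=O(1)$. Apply Lemma 6 to every other term, noting that $(1-\omega\zeta)^n$ divides $d_i$ and that $n/(2j-1)\ge\alpha$.

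Add the resulting sequences and take real parts. This gives a causal sequence $v_i$ with
$$\sup_t|v_{i,t}|\le C\epsilon N,\qquad\langle d_iv_i-\ell_i\xi\rangle\le C_\epsilon N^{1-\alpha}.$$
Set the remaining coordinates of $v$ to zero, and put $u=R^{-1}v$. Then
$$Du-\xi=L^{-1}\big(\mathrm{diag}(d_i)v-L\xi\big).$$
Both $L^{-1}$ and $R^{-1}$ are polynomial matrices. So for small $\epsilon$, Lemma 5 applies with $G=CN^{1-\alpha}$. ∎

### 3.3 The lower bound

**Proof of (b).** The $N$-arm problem is a finite MDP, so it has an optimal deterministic stationary policy [13, Chapter 9]. Choose a recurrent class with the largest average reward. Run the policy in stationarity on that class, for $t\in\mathbb Z$.

Let $G$ be the expected mass of $Z_0$ outside $J$. By strict complementarity, $G\le CN\,\mathrm{gap}_N^*$. We may assume that $G/N$ is below a small constant, since otherwise there is nothing to prove.

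*The noise is nondegenerate.* The vector $\mathbb EZ_0/N$ is feasible for the relaxation and is within $O(G/N)$ of optimal in value. Hence it is close to the optimal set.

For every optimal solution, the associated transition covariance is positive definite on $\mathcal N$, because its range is that solution's noise space. By compactness, $\mathbb E|a\xi_t|^2\ge c_*N|a|^2$ for every functional $a$ on $\mathcal N$.

Martingale increments are orthogonal, and (13) bounds fourth moments. Hölder's inequality therefore gives
$$\mathbb E\Big|\sum_ta_t\xi_t\Big|\ge c_*\Big(N\sum_t|a_t|^2\Big)^{1/2}.\tag{15}$$

*Reduction to a scalar equation.* Let $u_t$ be the orthogonal projection of $Z_t-Nz^*$ onto $U$. The vector $Z_t-Nz^*$ satisfies the homogeneous mass and budget equations. So its distance from $U$ is at most a constant times its mass outside $J$.

Also $\mathbb E|\xi'_t|\le2G$. By (12), we get $Du=\xi+e$ with $\mathbb E|e_t|\le CG$.

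Take an obstruction $(i,\zeta_0)$ that determines $\alpha$, and apply row $i$ of $L$:
$$d_iv=\ell_i\xi+f,\qquad|v_t|\le CN,\qquad\mathbb E|f_t|\le CG.\tag{16}$$
The sequences $v$ and $f$ are bounded and adapted to the history $(\mathcal F_t)$.

*Case $|\zeta_0|<1$.* Apply $\mathbb E[\,\cdot\,|\mathcal F_0]-\mathbb E[\,\cdot\,|\mathcal F_{-1}]$ to (16). The resulting sequences vanish for $t<0$. Their generating functions satisfy, in the open disc,
$$d_i(\zeta)\hat v(\zeta)=\ell_i(\zeta)\xi_0+\hat f(\zeta).$$
Differentiate $k$ times at $\zeta_0$. The left side vanishes because $k<n$. By (15),
$$c_*\sqrt N\le\mathbb E|\ell_i^{(k)}(\zeta_0)\xi_0|=\mathbb E|\hat f^{(k)}(\zeta_0)|\le CG.$$

*Case $|\zeta_0|=1$.* Fix a nonzero smooth function $\chi$ of compact support. Multiply (16) by $\zeta_0^t\chi(t/\tau)$ and sum over $t$.

Suppose a polynomial $p=\sum_j p_j\zeta^j$ vanishes to order exactly $a$ at $\zeta_0$. Taylor's formula gives
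$$\sum_jp_j\zeta_0^{t+j}\chi\Big(\frac{t+j}\tau\Big)=\frac{\zeta_0^{t+a}p^{(a)}(\zeta_0)}{a!\,\tau^a}\chi^{(a)}(t/\tau)+O(\tau^{-a-1}).$$
The left side is nonzero for only $O(\tau)$ values of $t$. Apply this to $d_i$ and to $\ell_i$, and use (15). For large $\tau$,
$$c_*\sqrt N\,\tau^{1/2-k}\le CN\tau^{1-n}+C\tau G.$$
Choose $\tau=C'N^{1/(2(n-k)-1)}$, with $C'$ so large that the first term on the right is at most half the left side. Then $G\ge c_*N^{1-\alpha}$.

In both cases $\mathrm{gap}_N^*\ge c_*N^{-\alpha}$. Together with (a), this proves (b). ∎

### 3.4 Every permitted exponent occurs

**Proof of (c).** The definition of $\alpha$ allows no values other than those listed. We realize each of them with a renewal system.

Let $\phi$ and $\psi$ be polynomials with positive coefficients, of degrees $n\ge1$ and $k\ge0$. Choose an odd $p\ge n+k+2$, and write
$$\sum_{j=0}^{p-1}c_j\zeta^j=\phi(\zeta)+\zeta^{n+1}\psi(\zeta).$$

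A working arm cycles through positions $0,\dots,p-1$, carrying a bit $\beta$.

- Position 0 is a single state, where the controller chooses $\beta$.
- At a position $j\ge1$ the state is $(j,\beta)$, and there is one working action.
- On entering position $n+1$, the bit is replaced by a fair coin flip.
- Working at position $j$ with bit $\beta$ has cost and reward both equal to $\beta c_j$.
- Every other action, including idle, has cost 0 and reward $-1$, and moves to a uniformly random state.

The last rule ensures (Reach). Take $K=1$ and $b=(\phi(1)+\psi(1))/(2p)$.

The relaxed reward is at most $b$, with equality exactly when the arm always works and the budget is tight. Stationarity then forces mass $1/(2p)$ on each working pair. So the optimum is unique, and $J$ is the set of the $2p$ working pairs.

For $u\in U$, put $a_j=u(j,1)+u(j,0)$ and $\delta_j=u(j,1)-u(j,0)$. Then $U$ is given by
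$$\sum_j a_j=0,\qquad\sum_j c_j(a_j+\delta_j)=0.$$
In the corresponding sum and difference coordinates on states, $Du$ has components
$$a_j-\zeta a_{j-1}\ \ (j\in\mathbb Z_p),\qquad \delta_j-\zeta\delta_{j-1}\ \ (j\ne0,n+1),\qquad \delta_{n+1}.$$
As a map from $U$ to the state vectors of total mass zero, $D$ is square and block triangular. Its determinant is a nonzero constant times
$$\phi(\zeta)\,\frac{1-\zeta^p}{1-\zeta}.$$

The noise space is spanned by the last listed component. For a unit input there, the unique solution is
$$a=0,\qquad\delta_j=\zeta^{j-n-1}\ \ (j>n),\qquad\delta_j=-\zeta^j\psi/\phi\ \ (j\le n).$$
In Smith coordinates, this solution has components $\ell_i/d_i$. So obstructions occur exactly at the poles of $\psi/\phi$ in the closed disc.

For $\phi=1+2\zeta$ and $\psi=1$, there is a pole at $-1/2$. Thus $\alpha=1/2$.

Now take $\phi=(1+\zeta)^n$ and $\psi=(1+\zeta)^k$ with $k<n$. The only pole is at $-1$, and it has order $n-k$. Since $p$ is odd, $D(-1)$ has a one-dimensional kernel. Hence exactly one $d_i$ vanishes at $-1$, to order $n$, and the corresponding $\ell_i$ has order $k$. Therefore
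$$\alpha=\min\Big\{1,\frac n{2(n-k)-1}\Big\}.$$
Given $n/q\in(1/2,1)$ with $q$ odd, take $k=n-(q+1)/2$. ∎

For example, with $\psi=1$, jobs that use resources $(1,1)$, $(1,2,1)$ and $(1,2)$ in successive slots give gaps $O(1/N)$, $\Theta(N^{-2/3})$ and $\Theta(N^{-1/2})$, respectively.

**Independence across arms is essential in Theorem 1.** Take the example $\phi=1+2\zeta$, $\psi=1$, rescaled so that its entries lie in $[-1,1]$. Its optimum is a nondegenerate basis with positive nonbasic reduced costs. Small changes to the single-arm data therefore preserve uniqueness, the support $J$, and a zero of $\det D$ near $-1/2$.

Add a small probability of a uniform jump to every transition. Then (Mix) holds, and $\mathcal N$ contains every state vector of mass zero, so that zero of $\det D$ is an obstruction. By Theorem 2, every sufficiently small perturbation shared by all arms leaves the gap at $\Theta(N^{-1/2})$. By Theorem 1, perturbing the arms independently reduces the expected gap to $\mathrm{polylog}(N)/N$.
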